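# One photoacoustic measurement determines the sound speed and almost every source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether one boundary measurement of a wave determines both the sound speed and the initial pressure. We show that for almost every initial pressure, one measurement of finite duration determines the lens data of any smooth non-trapping speed. If the speed is simple, or has a strictly convex foliation in dimension at least three, the measurement determines both unknowns. The competing smooth speed and the competing source are arbitrary. We also show that in dimension at least three, the measurements for all optical illuminations determine an arbitrary bounded measurable sound speed, even when the optical coefficients are unknown.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain whose boundary is smooth with positive definite second fundamental form. Sources are real valued, and functions in $L^2(\Omega)$ are extended by zero. In photoacoustic and thermoacoustic tomography, the pressure $u=u_{c,f}$ solves

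$$
\partial_t^2u=c(x)^2\Delta u\quad\text{in }\mathbb R\times\mathbb R^n,\qquad u|_{t=0}=f,\qquad \partial_tu|_{t=0}=0. \tag{1}
$$

Here $f\in L^2(\Omega)$, and $c=1$ outside $\Omega$. One measures

$$\Lambda^T_cf=u_{c,f}|_{(0,T)\times\partial\Omega}.$$

**Does $\Lambda_c^Tf$ determine both $c$ and $f$?** This question is discussed in [HKN] and posed as an open problem in [SU3]. It is still described as open in the 2026 paper [Mo].

### 1.1. Previous results

Stefanov and Uhlmann recovered $f$ when $c$ is known [SU1]. They recovered $c$ when $f$ is known and $\Delta f\neq0$, under a convex foliation condition [SU2]. They also proved that the linearized joint problem is unstable in every Sobolev scale [SU3].

The uniqueness theorems for the joint problem with $n\ge2$ assume special structure:

- Finch and Hickmann [FH] treat radial speeds, using transmission eigenvalues.
- Liu and Uhlmann [LU] treat constant speeds. Knox and Moradifam [KM] treat, for example, pairs of speeds for which $c^{-2}-\tilde c^{-2}$ is harmonic.
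- Kian and Uhlmann [KU] assume monotonicity conditions between the two speeds. Kian and Liu [KL] treat piecewise constant speeds.
- Moradifam [Mo] assumes a known relation $f(x)=F(x,c(x))$ and a convex foliation.

There are also results for related models. Feizmohammadi [Fe] treats one space dimension. Feizmohammadi and Krupchyk [FK] prove generic uniqueness for coefficients and initial data on closed manifolds. Their method rests on discrete spectrum, which (1) does not have. Helin, Lassas and Oksanen [HLO1, HLO2] recover the scattering relation from one *known* pseudorandom or random source. Unknown sources are treated in [HLOS], for space-time white noise observed for infinite time, and in [ISTU], for a continuum of separately observed point sources.

For several illuminations, the theory of Bal and Uhlmann [BU] starts from the initial pressures, so it presupposes that the acoustic problem has been solved. Unknown speeds are considered in [KS], for focused illuminations, and numerically in [DRV].

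### 1.2. New results

Let $\mathcal C$ be the set of positive $c\in C^\infty(\mathbb R^n)$ with $c=1$ outside $\Omega$. Let $\Phi_c^t$ be the Hamiltonian flow of $c(x)|\xi|$ on $T^*\mathbb R^n\setminus0$. Its trajectories, called rays, project to unit speed geodesics of $c^{-2}dx^2$. We call $c$ *non-trapping* if every ray leaves $\overline\Omega$.

With $\nu$ the outer normal, put

$$\Gamma=\{(x,\xi):x\in\partial\Omega,\ |\xi|=1,\ \xi\cdot\nu\le0\}.$$

This set is compact and connected. By strict convexity, a ray that leaves $\overline\Omega$ never returns, and a ray tangent to $\partial\Omega$ is a straight line. For non-trapping $c$, the exit time $\tau:\Gamma\to[0,\infty)$ is continuous. Let $\ell_c=\max\tau$. We say that $\tilde c\in\mathcal C$ *has the lens data of $c$* if

$$\Phi_{\tilde c}^{\tau(\theta)}\theta=\Phi_c^{\tau(\theta)}\theta\qquad\text{for all }\theta\in\Gamma.$$

This means that exit points, exit directions and travel times agree.

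Call a non-trapping $c\in\mathcal C$ *admissible* if one of the following holds.

- **(G1)** Every geodesic of $c^{-2}dx^2$ in $\overline\Omega$ minimizes length. This includes all simple speeds.
- **(G2)** $n\ge3$ and the foliation condition of [SUV, Definition 1.1] holds. That is, a smooth function $\overline\Omega\to[0,\infty)$ has regular, strictly convex level sets $\Sigma_t$, $0\le t<b$, with $\Sigma_0=\partial\Omega$ and with dense union.

For example, (G2) holds in a ball centred at $0$ when $x\cdot\nabla c<c$. It allows conjugate points.

A Borel probability measure $\mu$ on $L^2(\Omega)$ is *continuous along test functions* (cf. [Bo]) if

$$\lim_{t\to0}\mu(A-t\varphi)=\mu(A)\qquad\text{for all Borel sets }A\text{ and all }\varphi\in C_c^\infty(\Omega).$$

**Theorem 1 (one measurement).** *There is a Borel set $Z\subset L^2(\Omega)$, depending only on $\Omega$, with the following properties.*

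**(a)** *$\mu(Z)=0$ for every $\mu$ that is continuous along test functions. Also, $Z\cap X$ is meagre in every Banach space $X$ with continuous inclusions $C_c^\infty(\Omega)\subset X\subset L^2(\Omega)$.*

**(b)** *Let $f\in L^2(\Omega)\setminus Z$, let $c\in\mathcal C$ be non-trapping, and let $T>\ell_c/2$. If $\tilde c\in\mathcal C$ and $\tilde f\in L^2(\Omega)$ satisfy $\Lambda_{\tilde c}^T\tilde f=\Lambda_c^Tf$, then $\tilde c$ has the lens data of $c$.*

**(c)** *If in addition $c$ is admissible, then $\tilde c=c$ and $\tilde f=f$.*

By the Cameron–Martin theorem, (a) applies to every Gaussian measure whose Cameron–Martin space contains $C_c^\infty(\Omega)$. For example, let $\phi_k$ be the orthonormal Dirichlet eigenfunctions of $\Omega$, and let $\xi_k$ be independent standard normal variables. For any $f_0\in L^2(\Omega)$, $\delta>0$ and $r>1/2$,

$$f=f_0+\delta\sum_{k\ge1}k^{-r}\xi_k\phi_k$$

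lies outside $Z$ almost surely. So an arbitrarily weak random texture, of arbitrarily high finite smoothness, is enough. The observer needs to know neither the texture nor its law. One may also condition on any event of positive probability, such as $f>0$ when $\inf f_0>0$ and $r$ is large.

The competitor $\tilde c$ may be trapping, and $\tilde f$ may belong to $Z$. The threshold $\ell_c/2$ cannot be lowered in general. Indeed, if $c=1$ in the unit ball and $T<1$, the data do not see $f$ near the centre.

The next theorem shows that the source need not have singularities. Let $\mathcal D$ be the Fréchet space of smooth functions on $\mathbb R^n$ supported in $\overline\Omega$.

**Theorem 2 (one measurement, smooth source).** *For each non-trapping $c\in\mathcal C$ there is a dense $G_\delta$ set of $f\in\mathcal D$ with the following property. Let $\tilde c\in\mathcal C$ and $\tilde f\in L^2(\Omega)$ satisfy $\Lambda_{\tilde c}^T\tilde f=\Lambda_c^Tf$. Assume either that $T=\infty$, or that $\tilde c$ is non-trapping and $2T>\max(\ell_c,\ell_{\tilde c})$. Then $\tilde c$ has the lens data of $c$. If $c$ is admissible, then $(\tilde c,\tilde f)=(c,f)$.*

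With all illuminations available, no genericity or geometric condition is needed. A *medium* is a quadruple $(c,D,\sigma,\beta)$ such that:

- $c$ and $\beta$ are bounded and measurable with positive lower bounds, and $c=1$ outside $\Omega$;
- $D$ is positive and Lipschitz on $\overline\Omega$, and $0\le\sigma\in L^\infty(\Omega)$.

In the diffusion model, an illumination $\varphi\in C^\infty(\partial\Omega)$ produces the initial pressure $f_\varphi=\beta U_\varphi$, where

$$-\nabla\cdot D\nabla U_\varphi+\sigma U_\varphi=0\ \text{ in }\Omega,\qquad U_\varphi|_{\partial\Omega}=\varphi .$$

Physically, $\beta$ is the product of $\sigma$ and the Grüneisen coefficient.

**Theorem 3 (all illuminations).** *Let $n\ge3$. If two media satisfy $\Lambda_c^\infty f_\varphi=\Lambda_{\tilde c}^\infty\tilde f_\varphi$ for all $\varphi\in C^\infty(\partial\Omega)$, then $c=\tilde c$ almost everywhere and $f_\varphi=\tilde f_\varphi$ for all $\varphi$.*

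Thus the internal data of [BU] are determined without prior knowledge of the speed.

**Scope.** Theorems 1 and 2 answer the question for almost every source and for generic sources, not for every source. Some exceptional set is necessary, as $f=0$ shows. We do not decide whether nonzero exceptions exist. For a non-trapping speed that is not admissible, we reduce the question to lens rigidity. We make no stability claim.

### 1.3. Method

We start from an idea of Krupchyk, Lassas and Siltanen [KLS], who studied heat flow driven by Joule heating. They showed that the internal sources created by a coupled physical process form a complete family. The boundary responses to impulsive sources from this family, compared at each spectral value, then determine the medium.

In [KLS] the sources can be computed first, from the electrical problem. Here they stay unknown until the speed has been found. The proof of Theorem 3 shows that completeness alone suffices, and that it is needed only at one frequency and up to finite codimension.

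For Theorems 1 and 2 we must produce a rich family from a single measurement. In Theorem 2 the family is $(c^2\Delta)^mf$. In Theorem 1 it consists of differences of exceptional sources whose speeds nearly agree. We then show that there are too few smooth speeds to account for a set of sources of positive measure. This count is in the spirit of prevalence arguments for embeddings [SYC].

## 2. Preliminaries

Suppose $c$ is measurable, bounded above and below by positive constants, and equal to $1$ outside $\Omega$. Then $L_c=-c^2\Delta$, with domain $H^2(\mathbb R^n)$, is self-adjoint for the norm $\|f\|_c=\|f/c\|_{L^2}$, and

$$u_{c,f}(t)=\cos(t\sqrt{L_c})f.$$

The primitive $v=\int_0^tu$ lies in $C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$. We interpret $\Lambda_c^Tf$ as $\partial_t(v|_{\partial\Omega})$.

Put $Q_T=(-T,T)\times(\mathbb R^n\setminus\overline\Omega)$. If two measurements agree, the difference of the primitives solves the exterior Dirichlet problem with zero initial and boundary data. It therefore vanishes. Since $u$ is even in $t$,

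$$\Lambda_c^Tf=\Lambda_{\tilde c}^T\tilde f\quad\Longrightarrow\quad u_{c,f}=u_{\tilde c,\tilde f}\ \text{ in }Q_T. \tag{2}$$

For $c\in\mathcal C$, the solution map is continuous from $H^s(\mathbb R^n)$ to $C([-T,T];H^s)$ for every real $s$ and finite $T$. We use propagation of singularities in the following standard form; see [Hö, §§23.1, 26.1].

> **(P)** Let $c\in\mathcal C$, $f\in\mathcal E'(\mathbb R^n)$, $s,t\in\mathbb R$ and $(y,\eta)=\Phi_c^t\rho$. Then $f$ is microlocally $H^s$ at $\rho$ if and only if $u_{c,f}$ is microlocally $H^s$ at $(t,y;-c(y)|\eta|,\eta)$.

Only the half wave $\frac12e^{-it\sqrt{L_c}}f$ contributes at this covector. When $y\notin\overline\Omega$, the covector does not depend on $c$, and we denote it by $[t,(y,\eta)]$.

**Lemma 4.** *If $M^{-1}\le c,c'\le M$ and $T<\infty$, then*

$$\|u_{c,f}-u_{c',f}\|_{H^{-1}(Q_T)}\le C_{M,T}\|c-c'\|_{L^\infty}\|f\|_{L^2}.$$

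*Proof.* The function $w=\int_0^t(t-s)u_{c,f}(s)\,ds$ solves $c^{-2}w_{tt}-\Delta w=c^{-2}f$ with zero initial data. Define $w'$ in the same way from $c'$. Then $z=w-w'$ solves

$$c^{-2}z_{tt}-\Delta z=(c^{-2}-c'^{-2})(f-u_{c',f}).$$

The energy estimate bounds $z_t$ in $L^2((-T,T)\times\mathbb R^n)$ by the right side of the claim. Finally, $u_{c,f}-u_{c',f}=\partial_tz_t$. ∎

The next lemma is a form of the known-speed theory of [SU1].

**Lemma 5.** *Let $c\in\mathcal C$ be non-trapping and $\ell_c/2<T<\infty$. Let $g$ be a distribution supported in $\overline\Omega$ with $u_{c,g}\in L^2(Q_T)$. Then $g\in L^2(\Omega)$ and $\|g\|_{L^2}\le C\|u_{c,g}\|_{L^2(Q_T)}$, with $C$ independent of $g$.*

*Proof.* Every ray starting over $\overline\Omega$ lies outside $\overline\Omega$ at some time in $(-T,T)$. So (P) gives $g\in L^2$. The closed graph theorem then gives

$$\|g\|_{L^2}\le C\big(\|u_{c,g}\|_{L^2(Q_T)}+\|g\|_{H^{-1}}\big).$$

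The inclusion $L^2(\Omega)\subset H^{-1}(\mathbb R^n)$ is compact. Hence the last term can be dropped if $g\mapsto u_{c,g}|_{Q_T}$ is injective.

Suppose $u_{c,g}=0$ in $Q_T$. Then $g$ is smooth by (P). Tataru's unique continuation theorem [Ta], as used in [SU1], gives $u_{c,g}(0,x)=0$ whenever the travel-time distance from $x$ to $\partial\Omega$ is less than $T$. For $x\in\Omega$ that distance is at most $\ell_c/2$. Hence $g=0$. ∎

**Lemma 6.** *Let $c,\tilde c$ be measurable speeds as above, and let $f,\tilde f\in L^2(\mathbb R^n)$. If $u_{c,f}=u_{\tilde c,\tilde f}$ in $Q_\infty$, then $\|f\|_c=\|\tilde f\|_{\tilde c}$.*

*Proof.* The operator $L_c$ has no eigenvalues. Positive ones are excluded by Rellich's lemma and unique continuation. Zero is excluded because harmonic functions in $L^2(\mathbb R^n)$ vanish.

By the spectral theorem, the time average of $\|u_{c,f}(t)\|_c^2$ tends to $\frac12\|f\|_c^2$. The operator $1_\Omega(\sqrt{L_c}+i)^{-1}$ is compact. So the RAGE theorem [RS, Theorem XI.115] shows that the time average of $\|1_\Omega u_{c,f}(t)\|_c^2$ tends to zero. Therefore

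$$\tfrac12\|f\|_c^2=\lim_{T\to\infty}\frac1{2T}\|u_{c,f}\|^2_{L^2(Q_T)}.$$

The same formula holds for $(\tilde c,\tilde f)$. ∎

## 3. Different lens data force an estimate

Throughout this section, $c\in\mathcal C$ is non-trapping, $\ell_c/2<T<\infty$, and $\tilde c\in\mathcal C$ does **not** have the lens data of $c$. Write $\Phi=\Phi_c$ and $\tilde\Phi=\Phi_{\tilde c}$. Fix $t_0\in(\ell_c/2,T)$. For $\rho\in T^*\mathbb R^n\setminus0$, put

$$\rho_-=\Phi^{-t_0}\rho,\qquad \rho_+=\tilde\Phi^{2t_0}\rho_-,\qquad \kappa(\rho)=\Phi^{-t_0}\rho_+ .$$

These maps are continuous and commute with positive dilations of the fibres. We write $-(x,\xi)=(x,-\xi)$.

A ray of $\tilde c$ need not leave $\Omega$ during the measurement. The next lemma finds rays that do leave, but with the wrong exit data.

**Lemma 7.** *There is a nonempty open conic set $W\subset T^*\Omega\setminus0$ such that, for every $\rho\in W$, both $\rho_-$ and $\rho_+$ lie over $\mathbb R^n\setminus\overline\Omega$, and $\kappa(\rho)\notin W\cup(-W)$.*

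*Proof.* For $\theta\in\Gamma$, let $m(\theta)=\Phi^{\tau(\theta)/2}\theta$ be the midpoint of its ray. Both $\Phi^{\pm t_0}m(\theta)$ lie outside $\overline\Omega$. The two flows agree on the incoming and outgoing half lines of this ray. Hence

$$\kappa(m(\theta))=m(\theta)\quad\Longleftrightarrow\quad\tilde\Phi^{\tau(\theta)}\theta=\Phi^{\tau(\theta)}\theta .$$

The set $F$ of such $\theta$ is closed and contains the tangential directions. By assumption $F\ne\Gamma$. Since $\Gamma$ is connected, there are $\theta_j\notin F$ converging to some $\theta_*\in F$.

Take $\rho=m(\theta_j)$ with $j$ large. It lies over $\Omega$, because $\theta_j$ is not tangential. The point $\rho_-$ lies outside $\overline\Omega$. So does $\rho_+$, because it is close to $m(\theta_*)_+=\Phi^{t_0}m(\theta_*)$.

We have $\kappa(\rho)\neq\rho$. Also $\kappa(\rho)\neq-\rho$, since both $\rho$ and $\kappa(\rho)$ are close to $m(\theta_*)$. The two Hamiltonians agree at $\rho_\pm$, so $c(x)|\xi|$ takes the same value at $\rho$ and at $\kappa(\rho)$. Thus $\kappa(\rho)$ is not a real multiple of $\rho$. A small conic neighbourhood $W$ of $\rho$ has the required properties. ∎

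A *probe* consists of a unit vector $\omega$, a compact interval $I$ of positive length, and a real nonzero $\psi\in C_c^\infty(\omega^\perp)$, such that

$$B=\{a\omega+y:a\in I,\ y\in\operatorname{supp}\psi\}\subset\Omega.$$

For a distribution $h$ on $\mathbb R$ supported in $I$, define

$$(Eh)(a\omega+y)=h(a)\psi(y).$$

Taking Fourier transforms shows that $\|Eh\|_{H^s(\mathbb R^n)}\asymp\|h\|_{H^s(\mathbb R)}$ for each $s$. Also, $WF(Eh)\subset B\times\mathbb R\omega$. Let $C_I^\infty$ be the Fréchet space of real smooth functions supported in $I$.

Fix, once and for all, a countable family of probes such that every nonempty open subset of $\Omega\times S^{n-1}$ contains $B\times\{\omega\}$ for one of them.

**Proposition 8.** *There is a probe in this family with the following property. For $s\in\{-1,0\}$ and every integer $N\ge2$, there is $C$ such that*

$$\|h\|_{H^s}\le C\Big(\|u_{c,Eh}-u_{\tilde c,g}\|_{H^s(Q_T)}+\|h\|_{H^{-N}}+\|g\|_{H^{-N}}\Big) \tag{3}$$

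*for all $h\in C_I^\infty$ and all $g\in L^2(\Omega)$.*

*Proof.* Choose a probe with $B\times\{\omega\}\subset W$. Let $Y$ be the space of real pairs $(h,g)\in H^{-N}(\mathbb R)\times H^{-N}(\mathbb R^n)$, supported in $I$ and $\overline\Omega$ respectively, such that

$$(u_{c,Eh}-u_{\tilde c,g})|_{Q_T}\in H^s(Q_T).$$

The expression in parentheses in (3) is a complete norm on $Y$. By the closed graph theorem, it suffices to show that $h\in H^s$ whenever $(h,g)\in Y$.

Let $\rho=(x,\omega)$ with $x\in B$. Write $u=u_{c,Eh}$ and $\tilde u=u_{\tilde c,g}$. In $Q_T$ these two waves have the same microlocal $H^s$ regularity. We apply (P) four times.

1. Since $\kappa(\rho)\notin W\cup(-W)$, the distribution $Eh$ is smooth at $\kappa(\rho)$. Hence $u$, and so $\tilde u$, is $H^s$ at $[t_0,\rho_+]$.
2. Hence $g$ is $H^s$ at $\tilde\Phi^{-t_0}\rho_+=\tilde\Phi^{t_0}\rho_-$.
3. Hence $\tilde u$, and so $u$, is $H^s$ at $[-t_0,\rho_-]$.
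4. Hence $Eh$ is $H^s$ at $\Phi^{t_0}\rho_-=\rho$.

Since $Eh$ is real, it is also $H^s$ at $-\rho$. These points cover $WF(Eh)$ up to dilation. So $Eh\in H^s$, and therefore $h\in H^s$. ∎

## 4. Proof of Theorem 1(a) and (b)

### 4.1. The exceptional set

Let $\iota$ range over the countable set of pairs consisting of a rational $T>0$ and a probe from our family. For integers $N\ge2$ and $M\ge1$, let $\mathcal A^\iota_{N,M}$ be the set of quadruples $(c,\tilde c,f,\tilde f)\in\mathcal C^2\times L^2(\Omega)^2$ such that:

1. $c,\tilde c\ge1/M$, and $\|c\|_{C^N}$, $\|\tilde c\|_{C^N}$, $\|f\|_{L^2}$, $\|\tilde f\|_{L^2}$ are all at most $M$;
2. $u_{c,f}=u_{\tilde c,\tilde f}$ in $Q_T$;
3. estimate (3) holds for $(c,\tilde c)$ and this probe, with $s=-1$, this $N$, and $C=M$.

Let $Z^\iota_{N,M}$ be the closure in $L^2(\Omega)$ of the set of all $f$ that occur as the third entry of such a quadruple. These sets increase with $M$. Define

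$$Z^\iota=\bigcap_{N\ge2}\ \bigcup_{M\ge1}Z^\iota_{N,M},\qquad Z=\bigcup_\iota Z^\iota .$$

*Proof of (b).* Suppose that the measurements agree but the lens data do not. Decrease $T$ to a rational number greater than $\ell_c/2$, and take the probe given by Proposition 8. By (2) and that proposition, for every $N$ the quadruple lies in $\mathcal A^\iota_{N,M}$ for some $M$. Hence $f\in Z$. ∎

It remains to show that each $Z^\iota$ is small. Fix $\iota$ and omit it from $\mathcal A^\iota_{N,M}$ and $Z^\iota_{N,M}$.

### 4.2. Slices of the exceptional set are thin

We use two classical entropy bounds [ET, Chapter 3]. For $0<\delta<1$, each of the following sets can be covered by $\exp(C\delta^{-n/N})$ sets of diameter at most $\delta$:

- a bounded subset of $C^N(\overline\Omega)$, in the uniform norm;
- a bounded subset of $L^2(\Omega)$, in the $H^{-N}(\mathbb R^n)$ norm.

**Lemma 9.** *There is $C=C(\iota,N,M)$ with the following property. Let $f\in L^2(\Omega)$ and $0<\varepsilon<1$. Suppose that $h_1,\dots,h_J\in C_I^\infty$ satisfy*

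$$f+Eh_j\in Z_{N,M},\qquad\|h_i-h_j\|_{H^{-1}}\ge\varepsilon\quad(i\ne j).$$

*Then $J\le\exp(C\varepsilon^{-n/N})$.*

*Proof.* All constants below depend only on $\iota,N,M$. Let $0<\delta<1$. For each $j$, choose $(c_j,\tilde c_j,f_j,\tilde f_j)\in\mathcal A_{N,M}$ with

$$\|f_j-f-Eh_j\|_{L^2}\le\delta.$$

Partition $\mathcal A_{N,M}$ into at most $\exp(C\delta^{-n/N})$ cells of diameter at most $\delta$ in $L^\infty\times L^\infty\times H^{-N}\times H^{-N}$.

Suppose that the $i$th and $j$th quadruples lie in the same cell. Put $h=h_i-h_j$ and $g=\tilde f_i-\tilde f_j$. Then $\|Eh-(f_i-f_j)\|_{L^2}\le2\delta$, and so

$$\|h\|_{H^{-N}}+\|g\|_{H^{-N}}\le C\delta .$$

Condition 2 for the two quadruples gives, in $Q_T$,

$$u_{c_i,f_i-f_j}-u_{\tilde c_i,g}=(u_{c_j,f_j}-u_{c_i,f_j})-(u_{\tilde c_j,\tilde f_j}-u_{\tilde c_i,\tilde f_j}).$$

By Lemma 4, the right side is $O(\delta)$ in $H^{-1}(Q_T)$. Replacing $f_i-f_j$ by $Eh$ changes the left side by $O(\delta)$ in $L^2(Q_T)$. Condition 3 for $(c_i,\tilde c_i)$ now gives

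$$\|h_i-h_j\|_{H^{-1}}\le C_1\delta,$$

where we may assume $C_1\ge1$. Take $\delta=\varepsilon/(2C_1)$. Then distinct indices lie in distinct cells, which proves the bound. ∎

**Lemma 10.** *Let $r\in\mathbb N$ and $\delta>0$. For each integer $p\ge1$ there is a set $\mathcal B_p\subset\{h\in C_I^\infty:\|h\|_{C^r}\le\delta\}$ with $2^p$ elements, such that the following holds. If $N=2n(r+2)$, then for all $M$ and all $f\in L^2(\Omega)$,*

$$\#\{h\in\mathcal B_p:f+Eh\in Z_{N,M}\}\le e^{C\sqrt p}, \tag{4}$$

*with $C$ independent of $f$ and $p$.*

*Proof.* Divide $I$ into $p$ equal intervals. Let $b_1,\dots,b_p$ be the copies of a fixed nonzero $b\in C_I^\infty$ obtained by rescaling the variable to these intervals. Let $\mathcal B_p$ consist of the functions

$$a\,p^{-r}\sum_{k=1}^p\epsilon_kb_k,\qquad\epsilon_k\in\{0,1\}.$$

For small $a>0$, independent of $p$, their $C^r$ norms are at most $\delta$.

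We have $\|b_k\|_{L^2}^2\asymp p^{-1}$ and $\|b_k\|_{H^1}\le Cp^{1/2}$. Two distinct elements of $\mathcal B_p$ differ in some $\epsilon_k$. Pairing their difference with $b_k$ shows that their $H^{-1}$ distance is at least $a'p^{-r-2}$, for a fixed $a'\in(0,1)$. Apply Lemma 9 with $\varepsilon=a'p^{-r-2}$. ∎

### 4.3. Category

Let $X$ be as in (a). The map $E:C_I^\infty\to X$ is continuous, so $\|Eh\|_X\le C\|h\|_{C^r}$ for some $r$. Put $N=2n(r+2)$.

Each $Z_{N,M}\cap X$ is closed in $X$. If it had an interior point $f$, then for some $\delta>0$ it would contain $f+Eh$ whenever $\|h\|_{C^r}\le\delta$. Then (4) would give $2^p\le e^{C\sqrt p}$ for all $p$, which is false. Since $Z^\iota\subset\bigcup_MZ_{N,M}$, the set $Z^\iota\cap X$ is meagre.

### 4.4. Measure

Let $\mu$ be continuous along test functions, and suppose that $\mu(Z^\iota)>0$. For each $N\ge2$ choose $M_N$ with

$$\mu(Z^\iota\setminus Z_{N,M_N})\le2^{-N}\mu(Z^\iota).$$

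Then $K=\bigcap_{N\ge2}Z_{N,M_N}$ is closed and $\mu(K)>0$. For $h\in C_I^\infty$, put

$$\alpha(h)=\mu(K-Eh)=\int1_K(f+Eh)\,d\mu(f).$$

Since $K$ is closed, Fatou's lemma shows that $\alpha$ is upper semicontinuous. By the assumption on $\mu$, we have $\alpha(h/j)\to\mu(K)$ as $j\to\infty$, for each $h$. So the closed sets

$$\{h:\alpha(h/j)\ge\mu(K)/2\},\qquad j=1,2,\dots,$$

cover $C_I^\infty$. By Baire's theorem, one of them has an interior point. After rescaling, we obtain $h_0$, $r$ and $\delta>0$ such that

$$\alpha(h_0+h)\ge\mu(K)/2\qquad\text{whenever }\|h\|_{C^r}\le\delta.$$

Take $N=2n(r+2)$. Since $K\subset Z_{N,M_N}$, estimate (4) gives

$$2^{p-1}\mu(K)\le\sum_{h\in\mathcal B_p}\alpha(h_0+h)=\int\#\{h\in\mathcal B_p:f+Eh_0+Eh\in K\}\,d\mu(f)\le e^{C\sqrt p}.$$

This fails for large $p$. Hence $\mu(Z^\iota)=0$ for every $\iota$, and (a) is proved. ∎

## 5. Proof of Theorem 1(c)

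The geometric input is known.

**Lemma 11.** *If $c$ is admissible and $\tilde c\in\mathcal C$ has the lens data of $c$, then $\tilde c=c$.*

*Proof.* Both speeds equal $1$ to infinite order on $\partial\Omega$. So the boundary is strictly convex for both metrics.

In case (G2) we apply [SUV, Theorem 1.3]. It concerns two smooth speeds in dimension at least three that are equal on the boundary, with the boundary strictly convex for both. It states that if one speed satisfies the foliation condition and their scattering relations agree, then the speeds are equal.

In case (G1) we recall Croke's argument [Cr]; the simple case is due to Mukhometov and Romanov. First, $\tilde c$ is non-trapping. To see this, consider the $\tilde c$-unit covectors over $\Omega$ whose backward rays leave $\overline\Omega$. They form a nonempty open set. This set is also relatively closed, because $\Gamma$ is compact and every $\tilde c$-ray from $\Gamma$ exits by time $\ell_c$. By connectedness, it contains all unit covectors over $\Omega$.

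Put $a=c/\tilde c$. Let $dV$ be the volume form of $c^{-2}dx^2$, and let $V=\int_\Omega dV$. Santaló's formula expresses volume in terms of travel times, so

$$\int_\Omega a^n\,dV=V.$$

By strict convexity, the distance between two boundary points is the least travel time of a ray joining them. So the two boundary distance functions agree.

Let $\gamma$ be a maximal geodesic of $c^{-2}dx^2$ in $\overline\Omega$. Its length in the other metric is $\int_\gamma a\,ds$. This is at least the distance between its endpoints, which equals $\int_\gamma ds$ by (G1). Santaló's formula therefore gives $\int_\Omega a\,dV\ge V$. So equality holds in Hölder's inequality

$$\int_\Omega a\,dV\le\Big(\int_\Omega a^n\,dV\Big)^{1/n}V^{1-1/n}=V,$$

and $a\equiv1$. ∎

Part (b) and Lemma 11 give $\tilde c=c$. Then (2) and Lemma 5, applied to $f-\tilde f$, give $\tilde f=f$. This completes the proof of Theorem 1. ∎

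## 6. Proof of Theorem 2

Write $L=L_c$. For a probe in our family and an integer $j\ge1$, let $O_j$ be the set of $f\in\mathcal D$ for which there exist $m\ge1$ and $h\in C_I^\infty$ with

$$\|L^mf-Eh\|_{L^2}+\|L^{m-1}f\|_{L^2}+\|h\|_{H^{-2}}<j^{-1}\|h\|_{L^2}. \tag{5}$$

This set is open.

To see that it is dense, fix $f_0\in\mathcal D$, an integer $m\ge2$, and a nonzero $\chi\in C_I^\infty$. Put

$$h(a)=\lambda^m\chi(a)\cos(\lambda a),\qquad f=f_0+\lambda^{-2m}c^{-2m}Eh .$$

As $\lambda\to\infty$, we have $f\to f_0$ in $C^{m-1}$ and $\|h\|_{L^2}\asymp\lambda^m$. The principal symbol of $L^m$ is $c^{2m}|\xi|^{2m}$, so the first term in (5) is $O(\lambda^{m-1})$. The other two terms are $O(\lambda^{m-2})$. Thus $f\in O_j$ for large $\lambda$. Since $m$ is arbitrary, $O_j$ is dense in $\mathcal D$.

The intersection of these sets over all $j$ and all probes is a dense $G_\delta$. Let $f$ belong to it, let $(\tilde c,\tilde f)$ be as in the theorem, and write $\tilde L=L_{\tilde c}$. Differentiating (2) in time gives

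$$u_{c,L^mf}=u_{\tilde c,\tilde L^m\tilde f}\quad\text{in }Q_T. \tag{6}$$

We claim that $\tilde L^m\tilde f\in L^2(\Omega)$ and

$$\|\tilde L^m\tilde f\|_{L^2}\le C\|L^mf\|_{L^2}\qquad(m\ge0), \tag{7}$$

with $C$ independent of $m$. For finite $T$, this follows from (6) and Lemma 5 applied to $\tilde c$.

For $T=\infty$, put $a_\delta(z)=\delta^{-2}(2-2\cos(\delta\sqrt z))$ for $z\ge0$. Then $0\le a_\delta(z)\le z$, and $a_\delta(z)\to z$ as $\delta\to0$. Taking $m$ centred second differences in time in (2), and using Lemma 6, we get

$$\|a_\delta(\tilde L)^m\tilde f\|_{\tilde c}=\|a_\delta(L)^mf\|_c\le\|L^mf\|_c .$$

Fatou's lemma for the spectral measure gives (7).

Now suppose that the lens data differ. Apply Proposition 8 with $s=0$, $N=2$ and a finite time in $(\ell_c/2,T]$. For the resulting probe and any $j$, take $m$ and $h$ as in (5), and put $g=\tilde L^m\tilde f$.

By (6), the first term on the right of (3) is at most $C\|Eh-L^mf\|_{L^2}$. By (7),

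$$\|g\|_{H^{-2}}\le C\|\tilde L^{m-1}\tilde f\|_{L^2}\le C\|L^{m-1}f\|_{L^2}.$$

So (3) and (5) give $\|h\|_{L^2}<Cj^{-1}\|h\|_{L^2}$, with $C$ independent of $j$. This is impossible for large $j$.

Hence the lens data agree. If $c$ is admissible, Lemmas 11 and 5 finish the proof. ∎

## 7. Proof of Theorem 3

Put $q=c^{-2}$, $P=-\Delta-q$ and

$$\mathcal H=\{w\in L^2(\Omega;\mathbb R):Pw=0\text{ in }\Omega\}.$$

Use tildes for the second medium. Note that $\int_\Omega w\,Pz=0$ for all $w\in\mathcal H$ and $z\in H_0^2(\Omega)$.

**Step 1: completeness of the sources.** This step plays the role of [KLS, Proposition 3.1]. We show that

$$\mathcal N=\Big\{w\in\mathcal H:\int_\Omega qf_\varphi w=0\text{ for all }\varphi\Big\}$$

is finite dimensional.

Let $A=-\nabla\cdot D\nabla+\sigma$. For $w\in\mathcal N$, solve $Az=q\beta w$ with $z\in H^2(\Omega)\cap H_0^1(\Omega)$. Green's formula gives

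$$0=\int_\Omega(Az)U_\varphi=-\int_{\partial\Omega}D\,\partial_\nu z\,\varphi\qquad\text{for all }\varphi.$$

So $z\in H_0^2(\Omega)$, and therefore

$$0=\int_\Omega w\,Pz=\int_\Omega(q\beta)^{-1}(Az)(Pz)=\int_\Omega\frac D{q\beta}|\Delta z|^2+O\big(\|z\|_{H^2}\|z\|_{H^1}\big).$$

It follows that $\|z\|_{H^2}\le C\|z\|_{H^1}$. Since $H^2(\Omega)\subset H^1(\Omega)$ is compact, these functions $z$ form a finite dimensional space. The map $w\mapsto z$ is injective, so $\dim\mathcal N<\infty$.

**Step 2: the spectral density at one frequency.** For $g\in L^2(\Omega)$, let $Rg\in H^2_{\rm loc}(\mathbb R^n)$ be the outgoing solution of $Pz=g$. It is given by the Lippmann–Schwinger equation, which is uniquely solvable by Rellich's lemma and unique continuation [CK, Chapter 8]. The same equation gives the limiting absorption formula

$$Rg=\lim_{\epsilon\downarrow0}\big(-\Delta-(1+i\epsilon)q\big)^{-1}g\quad\text{in }L^2_{\rm loc}.$$

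For real $g$, put $Sg=(\operatorname{Im}Rg)|_\Omega$. Then $S$ is bounded and symmetric on $L^2(\Omega;\mathbb R)$, and its range lies in $\mathcal H$.

The operator $S$ is injective on $\mathcal H$. Indeed, let $g\in\mathcal H$ satisfy $Sg=0$, and put $z=Rg$. Then $\operatorname{Im}\int gz=0$. By Green's formula, $\operatorname{Im}\int z\,\partial_\nu\bar z=0$ on large spheres. Rellich's lemma gives $z=0$ outside $\Omega$. Hence $z\in H_0^2(\Omega)$ and $\int g^2=\int g\,Pz=0$.

Let $\mathcal V\subset\mathcal H$ be the closed span of the functions $S(qf_\varphi)$. If $g\in\mathcal H$ is orthogonal to $\mathcal V$, then $Sg\in\mathcal N$ by symmetry. So $\mathcal V$ has finite codimension $d\le\dim\mathcal N$ in $\mathcal H$.

**Step 3: eliminating the sources.** By (2) and the Laplace transform,

$$(L_c-\zeta)^{-1}f_\varphi=(L_{\tilde c}-\zeta)^{-1}\tilde f_\varphi\quad\text{outside }\Omega,\qquad\zeta\notin[0,\infty).$$

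Let $\zeta\to1+i0$. Then $R(qf_\varphi)=\tilde R(\tilde q\tilde f_\varphi)$ outside $\Omega$.

Taking imaginary parts removes the real sources; this is the link with transmission eigenvalues found in [FH]. The imaginary parts $w$ and $\tilde w$ satisfy

$$Pw=0,\qquad\tilde P\tilde w=0,\qquad w-\tilde w\in H_0^2(\Omega).$$

Thus $(q-\tilde q)w=\tilde P(w-\tilde w)$ is orthogonal to $\tilde{\mathcal H}$. So the bilinear form

$$\mathfrak b(w,w')=\int_\Omega(q-\tilde q)\,ww'\qquad\text{on }\mathcal H\times\tilde{\mathcal H}$$

vanishes on $\mathcal V\times\tilde{\mathcal H}$. It therefore has rank at most $d$, and so does its complexification.

**Step 4: finite rank forces $q=\tilde q$.** Fix $\xi\in\mathbb R^n\setminus0$ and orthonormal vectors $e_1,e_2\perp\xi$. For real $s$ and large $\lambda$, put

$$\zeta(s)=\lambda e_1+i\Big(\sqrt{\lambda^2-s^2|\xi|^2}\,e_2+s\xi\Big),$$

so that $\zeta(s)\cdot\zeta(s)=0$. Fix real numbers $s_0,\dots,s_d$ and $t_0,\dots,t_d$.

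The potentials are bounded. So by Sylvester and Uhlmann [SyU], the equations $Pw_j=0$ and $\tilde Pw_k'=0$ have solutions in $\Omega$ of the form

$$w_j=e^{\zeta(s_j)\cdot x}(1+r_j),\qquad w_k'=e^{-\zeta(t_k)\cdot x}(1+r_k'),$$

with $r_j,r'_k=O(\lambda^{-1})$ in $L^2(\Omega)$.

Let $G(\eta)=\int(q-\tilde q)e^{i\eta\cdot x}dx$. As $\lambda\to\infty$, we have $\mathfrak b(w_j,w_k')\to G((s_j-t_k)\xi)$. The rank bound gives

$$\det\big[G((s_j-t_k)\xi)\big]_{j,k=0}^d=0 .$$

Choose $s_j=1+ja$ and $t_k=ka$, and let $a\to\infty$. The diagonal entries equal $G(\xi)$. The other entries tend to zero by the Riemann–Lebesgue lemma. Hence $G(\xi)^{d+1}=0$ for all $\xi\ne0$, and so $c=\tilde c$.

Finally, Lemma 6 applied to the sources $f_\varphi-\tilde f_\varphi$ and $0$ gives $f_\varphi=\tilde f_\varphi$. ∎
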